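\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\tha}{\theta}
\newcommand{\cH}{\math{}cal H}
\renewcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sq}{\mathsf q}
\newcommand{\lx}{\langle}
\newcommand{\rx}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[The Fabricius--McCoy conjecture]{Baxter's $Q$-matrix at roots of unity and the Fabricius--McCoy conjecture}
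\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the functional equation conjectured by Fabricius and McCoy for the $Q$-matrix in Baxter's 1972 solution of the eight-vertex model, together with the invertibility assumption on which that matrix rests. The result holds for all chain lengths, all crossing parameters $mK/L$ with $m$ odd, and all elliptic moduli between $0$ and $1$. For chains of even length, we also show that the $Q$-matrix has simple spectrum, and find the exact degeneracies of the transfer matrix.
\end{abstract}

\maketitle

\section{Introduction}

Baxter's first solution of the eight-vertex model \cite{b72} goes through an auxiliary matrix $Q(v)$, which commutes with the transfer matrix $T(v)$ and determines it by a three-term relation. Consider a chain of $N$ sites with crossing parameter $\eta=mK/L$, where $m$ and $L$ are coprime and $K$, $K'$ are the complete elliptic integrals. Baxter wrote down an explicit solution $Q_R$ of the three-term relation and put $Q(v)=Q_R(v)Q_R(v_0)^{-1}$. That the inverse exists was an assumption.

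Thirty years later, Fabricius and McCoy \cite{fm1} examined this construction numerically. They found that the assumption can fail for even $m$. For odd $m$ it held in their examples, and they conjectured \cite[Eq.\ (3.10)]{fm1} that
\begin{equation}\label{fmc}
e^{-\pi iNv/2K}Q(v-iK')=A\sum_{l=0}^{L-1}\frac{h(v+(2l+1)\eta)^N\,Q(v)}{Q(v+2l\eta)\,Q(v+(2l+2)\eta)},
\end{equation}
where $h$ is a theta function and $A$ a constant matrix commuting with $Q$. (We have reindexed the sum. For odd $N$, see \cite{fm3}.) At these values of $\eta$ the transfer matrix is degenerate, and the eigenvalues of $Q$ have \emph{complete strings} of zeros, which cancel from Bethe's equations. Equation \eqref{fmc} locates the strings. Combined with the observed non-degeneracy of $Q$, it would explain why the multiplicities of $T$ are powers of two.

Fabricius and McCoy proved the case $L=2$ and related \eqref{fmc} to the fusion hierarchy \cite{fm2}, following an analogy with the chiral Potts model \cite{bbp}. Roan \cite{ro} verified functional relations of this kind for a different $Q$-matrix, defined for even $m$. Bazhanov and Mangazeev \cite{bm} derived a scalar version, starting from two Bloch solutions with non-zero Wronskian. For more recent work on the spectrum, see \cite{nt,qs}. We know of no earlier proof of \eqref{fmc}, or of Baxter's assumption, for general $L$ and $N$. Both are proved here, in Theorem \ref{mt}. In Theorem \ref{st} we go on to show, for even $N$, that $Q$ has simple spectrum, and that an eigenvalue with $k>0$ complete strings belongs to an eigenvalue of $T$ of multiplicity exactly $2^{k-1}$.

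Our guiding idea is taken from Rosengren's work on generalized elliptic $6j$-symbols \cite{r}. There, fused modules are replaced by tensor products of two-dimensional modules with independent spectral parameters, and the objects of interest are recovered by specializing the parameters to unions of geometric progressions. We treat the homogeneous chain in the same way. Once its spectral parameters are set free, the spectrum becomes an algebraic variety, and each component can be followed until the parameters form a union of progressions of lengths $2$ and $L$. (In our additive notation they are arithmetic.) At such a point the multiplicity can be read off from the composition factors. A deformation in the same direction, played against a positivity property, gives Baxter's assumption.

Several other ingredients are borrowed. The factorized $L$-operator in \S\ref{fus} goes back to Sklyanin \cite{sk} and Hasegawa \cite{h}. The plan of deriving \eqref{fmc} by factoring a fused transfer matrix is found in \cite{bbp,fm2,ro}. The heights used for positivity are those of the cyclic solid-on-solid model \cite{ps}. Positive forms built from $R$-matrices, and the passage from real to simple spectrum, are ideas of Mukhin, Tarasov and Varchenko \cite{mtv1,mtv2}; see also \cite{ks}.

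The paper is arranged as follows. In \S\ref{pre} we collect the standard facts that we need. In \S\ref{bq} we state the first theorem and reduce it to the invertibility of one fused transfer matrix. This is easy for odd $N$, and is proved for even $N$ in \S\ref{pos}. In \S\ref{spe} we determine the spectrum. The further $Q$-matrices of \cite{fm4}, designed for even $m$ or complex $\eta$, are not treated.

\section{The eight-vertex model}\label{pre}

\subsection{Notation}

Let $\operatorname{Im}\tau>0$ and $\Lambda=\Z+\tau\Z$. We scale the variables so that $2K=1$ and $iK'=\tau$; a modulus between $0$ and $1$ then corresponds to $\tau\in i\R$. Jacobi's theta functions are normalized as in $\vartheta_3(u|\tau)=\sum_ne^{\pi in^2\tau+2\pi inu}$. We write $\tha$, $\tha_3$, $\tha_4$ for $\vartheta_1(\cdot|\tau)$, $\vartheta_3(\cdot|\tau)$, $\vartheta_4(\cdot|\tau)$, and
$$H(u)=\vartheta_1(u|2\tau),\qquad\Theta(u)=\vartheta_4(u|2\tau),\qquad
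\psi(u)=\begin{pmatrix}\vartheta_2(u|2\tau)\\ \vartheta_3(u|2\tau)\end{pmatrix}.$$
With $\sigma^x$, $\sigma^z$ the Pauli matrices and $\lx x,y\rx=x_2y_1-x_1y_2$, one has
\begin{gather}
\label{qp}\psi(-u)=\psi(u),\quad\psi(u+1)=-\sigma^z\psi(u),\quad\psi(u+\tau)=e^{-\pi i(u+\tau/2)}\sigma^x\psi(u),\\
\label{add}\lx\psi(x+y),\psi(x-y)\rx=\tha(x)\tha(y),\qquad\psi(x+y)^t\psi(x-y)=\tha_3(x)\tha_3(y),\\
\label{cov}\lx\,\cdot\,,\psi(u+1)\rx=-e^{-\pi i(u-\tau/2)}\psi(u-\tau)^t.
\end{gather}

For $2\eta\notin\Lambda$, Baxter's $R$-matrix is
$$R(u)=\rho\begin{pmatrix}\mathsf a&0&0&\mathsf d\\0&\mathsf b&\mathsf c&0\\0&\mathsf c&\mathsf b&0\\\mathsf d&0&0&\mathsf a\end{pmatrix},\qquad
\begin{aligned}\mathsf a&=\Theta(2\eta)\Theta(u-\eta)H(u+\eta),\\
\mathsf b&=\Theta(2\eta)H(u-\eta)\Theta(u+\eta),\\
\mathsf c&=H(2\eta)\Theta(u-\eta)\Theta(u+\eta),\\
\mathsf d&=H(2\eta)H(u-\eta)H(u+\eta),\end{aligned}$$
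where the constant $\rho$ is fixed by $\rho\,\Theta(0)H(u)\Theta(u)=\tha(u)$. The following properties are classical \cite{b72,b73}; for this normalization, see \cite[\S 2]{nt}.

The matrix $R(u)$ commutes with the flip $\mathsf P$ and with $\sigma^x\ot\sigma^x$ and $\sigma^z\ot\sigma^z$. One has $R(\eta)=\tha(2\eta)\mathsf P$, and $R(u+\eta)$ solves the Yang--Baxter equation. Translating $u$ by an element of $\Lambda$ conjugates $R(u)/\tha(u)$ by a Pauli matrix, which may be placed in either factor. If $c:\C^2\ot\C^2\to\C$ is the contraction given by $\lx\cdot,\cdot\rx$, then
\begin{equation}\label{qd}c_{12}\,R_{10}(u-\eta)R_{20}(u+\eta)=\tha(u-2\eta)\tha(u+2\eta)\,c_{12}.\end{equation}
For $\ep=\pm1$,
\begin{equation}\label{pp}R(u)\,\psi(a)\ot\psi(a+\ep(u+\eta))=\tha(u+\eta)\,\psi(a+2\ep\eta)\ot\psi(a+\ep(u-\eta)).\end{equation}
Finally, let $\check R(s)=\mathsf PR(s+\eta)/\tha(2\eta)$, and write $\psi_{ab}(u)=\psi(u+\ep b+\eta)$ when $a=b+2\ep\eta$. The vertex-face transformation reads
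\begin{equation}\label{vf}\check R(u-v)\,\psi_{ab}(u)\ot\psi_{bc}(v)=\sum_{b'}W^{ac}_{b'b}(u-v)\,\psi_{ab'}(v)\ot\psi_{b'c}(u).\end{equation}
Of the face weights $W$ we use only that they are holomorphic where $\tha(a)\neq0$ and that $W^{ac}_{b'b}(0)=\delta_{bb'}$.

\subsection{Free spectral parameters}

Fix $N\geq2$. For $\kappa\neq0$ and $z\in\C^N$, put
$$\phi(u)=\kappa\prod_{j=1}^N\tha(u-z_j),\qquad T(u)=\kappa\tr_0R_{01}(u-z_1)\dotsm R_{0N}(u-z_N).$$
The matrices $T(u)$ act on $(\C^2)^{\ot N}$ and commute. By an \emph{eigenvalue} of a commuting family we mean a joint eigenvalue, viewed as a function of $u$. Multiplicities are algebraic. The homogeneous chain is the case $\phi=\phi_0=\tha^N$. There, $T(\eta)$ is a non-zero multiple of the cyclic shift, so no eigenvalue vanishes identically.

Unless otherwise stated, we take $\sum_jz_j=0$. Then $\phi$ runs through the non-zero elements of the $N$-dimensional space $\cH$ of entire functions with the same quasi-periodicity as $\phi_0$. The entries of $T$ also lie in $\cH$.

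\begin{lemma}\label{sl}
The eigenvalues of $T$, with multiplicities, depend only on $\phi$ and vary continuously with $(\phi,\eta)$. The pairs $(\phi,t)$ with $t$ an eigenvalue, together with $(0,0)$, form an algebraic subset $\cS\subseteq\cH^2$ of pure dimension $N$.
\end{lemma}

\begin{proof}
If $z'$ arises from $z$ by exchanging $z_j$ and $z_{j+1}$, the Yang--Baxter equation gives
\begin{equation}\label{ex}T(u;z)G=GT(u;z'),\qquad G=\check R_{j,j+1}(z_j-z_{j+1}),\end{equation}
and $G$ is generically invertible. Translating some $z_j$ by an element of $\Lambda$ conjugates $T/\phi$. Hence, for each linear form $\ell$ on $\cH$, the polynomial $\det(x-\ell(T))=\prod_t(x-\ell(t))$ depends only on $\phi$. Its coefficients are holomorphic and homogeneous in $\phi$, so they are polynomials. This gives the continuity, and equations for $\cS$. The projection $\cS\to\cH$ is open and has finite fibres, which gives the dimension.
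\end{proof}

\subsection{Fusion}\label{fus}

Introduce the rank one matrices
$$M_\ep(a;u,v)=\frac{\ep}{\tha(a)}\,\psi(a+\ep u)\,\lx\,\cdot\,,\psi(a-\ep v)\rx.$$
By \eqref{add},
\begin{equation}\label{mm}\sum_\ep M_\ep(a;v,v)=\tha(v),\qquad M_{\ep'}(a;u,v)M_\ep(a;v,w)=\delta_{\ep\ep'}\tha(v)M_\ep(a;u,w).\end{equation}
The first identity turns \eqref{pp} into
\begin{equation}\label{rm}R(u)\,\psi(a)\ot y=\sum_\ep\psi(a+2\ep\eta)\ot M_\ep(a;u-\eta,u+\eta)y.\end{equation}
The second then shows that, on $\Sym^d(\C^2)\ot\C^2$,
\begin{equation}\label{prog}R_{10}(u+2\eta)R_{20}(u+4\eta)\dotsm R_{d0}(u+2d\eta)=\prod_{i=1}^{d-1}\tha(u+(2i+1)\eta)\cdot\cL_{d+1}(u),\end{equation}
where $\cL_{d+1}$ is entire in $u$ and
\begin{equation}\label{lop}\cL_{d+1}(u)\,\psi(a)^{\ot d}\ot y=\sum_\ep\psi(a+2\ep\eta)^{\ot d}\ot M_\ep(a;u+\eta,u+(2d+1)\eta)y.\end{equation}

Define $T_j$ like $T$, with $\cL_j$ in place of $R$ and the trace taken over $\Sym^{j-1}$. Thus $T_0=0$, $T_1(u)=\phi(u+\eta)$ and $T_2(u)=T(u+2\eta)$. The product $\cL_j(u)R(u+2j\eta)$ has auxiliary space $\Sym^{j-1}\ot\C^2$. It acts on $\Sym^j$ as $\tha(u+(2j-1)\eta)\cL_{j+1}(u)$ and, by \eqref{qd}, on the quotient as $\tha(u+(2j+1)\eta)\cL_{j-1}(u)$. This gives the usual fusion relations
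\begin{equation}\label{rec}T(u+2j\eta)T_j(u)=\phi(u+(2j-1)\eta)T_{j+1}(u)+\phi(u+(2j+1)\eta)T_{j-1}(u).\end{equation}
In particular, an eigenvalue $t$ of $T$ determines an eigenvalue $t_j$ of $T_j$. It is entire and has the quasi-periodicity of $\phi(u+j\eta)$.

Suppose $f\not\equiv0$ solves \emph{Baxter's equation}
\begin{equation}\label{tq}t(u)f(u)=\phi(u-\eta)f(u+2\eta)+\phi(u+\eta)f(u-2\eta).\end{equation}
Solving \eqref{rec} by reduction of order gives $t_j=t_j[f]$, where
\begin{equation}\label{sum}t_j[f](u)=f(u)f(u+2j\eta)\sum_{l=0}^{j-1}\omega_f(u+2l\eta),\qquad\omega_f(u)=\frac{\phi(u+\eta)}{f(u)f(u+2\eta)}.\end{equation}

\section{Baxter's $Q$-matrix}\label{bq}

\subsection{Definition and main result}

Except where we say otherwise, we assume from now on that
\begin{equation}\label{eta}\eta=\frac m{2L},\qquad L\geq2,\quad\gcd(m,2L)=1.\end{equation}
Choose row vectors $\xi_k\in(\C^2)^\ast$, $k\in\Z/2L\Z$, and put $X_k=\psi(u+2k\eta)\xi_k$. Let $S$ be the $L\times L$ array whose non-zero entries are
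$$S_{11}=X_0,\qquad S_{k+1,k}=X_k,\qquad S_{k,k+1}=X_{-k},\qquad S_{LL}=X_L.$$
For the homogeneous chain, Baxter \cite{b72} defines
$$Q_R(u)=\sum_{k_1,\dots,k_N=1}^LS_{k_Nk_1}\ot S_{k_1k_2}\ot\dots\ot S_{k_{N-1}k_N}.$$

\begin{theorem}\label{mt}
Let $\phi=\tha^N$, and suppose that $\tau\in i\R$ or that $N$ is odd. Then $Q_R(u_0)$ is invertible for generic $u_0$ and $\xi$. Whenever it is invertible, $Q(u)=Q_R(u)Q_R(u_0)^{-1}$ is independent of $\xi$, commutes with all $Q(v)$ and $T(v)$, and satisfies
\begin{equation}\label{TQ}T(u)Q(u)=\phi(u-\eta)Q(u+2\eta)+\phi(u+\eta)Q(u-2\eta).\end{equation}
Moreover, there is an invertible constant matrix $A$, commuting with $Q$, such that
\begin{equation}\label{fe}e^{-\pi iNu}Q(u-\tau)=A\sum_{l=0}^{L-1}\frac{\phi(u+(2l+1)\eta)\,Q(u)}{Q(u+2l\eta)\,Q(u+(2l+2)\eta)}.\end{equation}
For even $N$, the same holds for all $\tau$ outside a discrete subset of the upper half-plane.
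\end{theorem}

\subsection{Paths}

A \emph{path} $\gamma$ is a sequence of heights $a_0,\dots,a_N$ with $a_{j-1}=a_j+2\ep_j\eta$, $\ep_j=\pm1$. We put $c_j=\ep_ja_j+\eta$, so that $4\eta c_j=a_{j-1}^2-a_j^2$, and
$$q_\gamma(u)=\bigotimes_{j=1}^N\psi(u-z_j+c_j),\qquad\tilde q_\gamma(u)=\bigotimes_{j=1}^N\psi(u-z_j-c_j)^t.$$
Let $\cP$ be the set of paths with $a_N\in\{\eta,3\eta,\dots,(2L-1)\eta\}$ and $a_0\equiv\pm a_N\bmod2m$. If the heights $\pm(2k-1)\eta+2m\Z$ are identified with the index $k$, then $\cP$ labels the terms of $Q_R$. Thus, $Q_R(u)=\sum_{\gamma\in\cP}q_\gamma(u)\xi_\gamma$, with $\xi_\gamma=\bigotimes_j\xi_{c_j/2\eta}$.

The next two lemmas are due to Baxter for $z=0$. We include proofs since we need general $z$.

\begin{lemma}\label{tql}
For any $\eta$ and any path with $\psi(a_0)=\psi(a_N)$,
$$T(u)q_\gamma(u)=\phi(u-\eta)q_\gamma(u+2\eta)+\phi(u+\eta)q_\gamma(u-2\eta).$$
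\end{lemma}

\begin{proof}
Put $u_j=u-z_j$ and $Y^j_\pm=M_\pm(u_j+c_j;u_j-\eta,u_j+\eta)$. By \eqref{rm} with the two factors exchanged, the left-hand side is
$$\kappa\sum_{\delta\in\{\pm1\}^N}\tr(Y^1_{\delta_1}\dotsm Y^N_{\delta_N})\bigotimes_j\psi(u_j+c_j+2\delta_j\eta).$$
We have $\psi(c_j-\eta)=\psi(a_j)$ and $\psi(c_j+\eta)=\psi(a_{j-1})$. Hence, by \eqref{add},
\begin{align*}Y_-^j\psi(a_j)&=\tha(u_j+\eta)\psi(a_{j-1}),&\lx Y_-^jy,\psi(a_{j-1})\rx&=0,\\
Y_+^j\psi(a_j)&=0,&\lx Y_+^jy,\psi(a_{j-1})\rx&=\tha(u_j-\eta)\lx y,\psi(a_j)\rx.\end{align*}
So each product is triangular, and only the two constant sequences $\delta$ contribute.
\end{proof}

\begin{lemma}\label{il}
For $\gamma,\gamma'\in\cP$, the number $\tilde q_{\gamma'}(v)q_\gamma(u)$ is symmetric in $u$ and $v$.
\end{lemma}

\begin{proof}
Put $r=(u-v)/2$, which we may take generic, and $\Phi(s)=\tha_3(r+s)/\tha_3(r-s)$. By \eqref{add}, we must show that $\prod_j\Phi((c_j+c_j')/2)=1$.

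Define $\Gamma$ on $\eta\Z$ by $\Gamma(0)=\Gamma(\eta)=1$ and $\Gamma(x+2\eta)=\Gamma(x)\Phi(x+\eta)$. Since $\Phi(-s)=1/\Phi(s)$, we have $\Gamma(x+2\ep\eta)=\Gamma(x)\Phi(\ep x+\eta)$ for both signs. Since also $\Phi(s+1)=\Phi(s)$ and $\Phi(0)=\Phi(m/2)=1$, we have $\Gamma(x)=\Gamma(-x)=\Gamma(m-x)$.

Let $x_j=(a_j+a_j')/2$ and $y_j=(a_j-a_j')/2$. At each step exactly one of these changes, and
$$\Phi\Big(\frac{c_j+c_j'}2\Big)=\frac{\Gamma(x_{j-1})\Gamma(y_{j-1})}{\Gamma(x_j)\Gamma(y_j)}.$$
The product telescopes. It equals $1$, since $(x_0,y_0)$ and $(x_N,y_N)$ agree modulo $m$ up to sign and order.
\end{proof}

\subsection{Reduction to a fused transfer matrix}

Write
$$M_\gamma(u)=\bigotimes_{j=1}^N\frac{\psi(u-z_j+c_j)\,\lx\,\cdot\,,\psi(u-z_j-c_j+1)\rx}{\tha(c_j-\eta)}.$$
As $m$ is odd, the $j$-th factor is $M_{\ep_j}(a_j;u-z_j+\eta,u-z_j+(2L-1)\eta)$. By \eqref{add} and \eqref{eta}, the vectors $\psi((2k-1)\eta)$, $1\leq k\leq L$, are pairwise independent, so their powers form a basis of $\Sym^{L-1}$. Moreover, $\tha$ does not vanish at odd multiples of $\eta$. Computing the trace in this basis by \eqref{lop} gives
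\begin{equation}\label{tl}T_L(u)=\kappa\sum_{\gamma\in\cP}M_\gamma(u).\end{equation}

\begin{proposition}\label{rp}
Let $\phi\in\cH$ be such that $\det T_L\not\equiv0$. For generic $u_0$, there is a unique matrix $Q(u)$ with
\begin{equation}\label{qdef}q_\gamma(u)=Q(u)q_\gamma(u_0),\qquad\tilde q_\gamma(u)=\tilde q_\gamma(u_0)Q(u),\qquad\gamma\in\cP.\end{equation}
It is entire, commutes with all $Q(v)$ and $T(v)$, and satisfies \eqref{TQ} and \eqref{fe}, with $A$ invertible and commuting with $Q$. If $\phi=\phi_0$, all conclusions of Theorem \ref{mt} hold.
\end{proposition}

\begin{proof}
Let $\sq(u)$ be the matrix with columns $q_\gamma(u)$ and $\tilde\sq(u)$ the matrix with rows $\tilde q_\gamma(u)$. By \eqref{cov} and \eqref{tl},
$$T_L(u)=e^{-\pi iNu}\,\sq(u)D\,\tilde\sq(u-\tau),$$
with $D$ constant and diagonal. So, for generic $u_0$, $\sq(u_0)$ is surjective and $\tilde\sq(u_0)$ injective.

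Lemma \ref{il} gives $\tilde\sq(u_0)\sq(u)=\tilde\sq(u)\sq(u_0)$. Hence $\ker\sq(u_0)\subseteq\ker\sq(u)$, which defines $Q$ by the first equation in \eqref{qdef}; the second follows. Lemma \ref{il} for general $u$, $v$ now says that $Q(u)$ and $Q(v)$ commute. Lemma \ref{tql} gives \eqref{TQ}. As $Q(u_0)=1$, the matrix $Q$ is generically invertible, so it commutes with $T$ and $T_L$.

We obtain $T_L(u)=e^{-\pi iNu}Q(u)CQ(u-\tau)$, with $C=\sq(u_0)D\tilde\sq(u_0)$. This shows that $C$ is invertible and commutes with $Q$. On the other hand, \eqref{sum} holds with $f$ replaced by $Q$. By \eqref{qp}, $Q(u+m)=(-\sigma^z)^{\ot N}Q(u)=Q(u_0+1)Q(u)$. Comparing the two expressions for $T_L$ gives \eqref{fe}, with $A=C^{-1}Q(u_0+1)$.

For $\phi=\phi_0$, \eqref{tl} exhibits $T_L(u_0)$ as $Q_R(u_0)$ for a particular choice of $\xi$. So $Q_R(u_0)$ is generically invertible. Finally, $Q_R(u)=Q(u)Q_R(u_0)$ for every $\xi$. Normalizing at another point $u_1$ replaces $Q(u)$ by $Q(u)Q(u_1)^{-1}$ and $A$ by $AQ(u_1)^{-2}$.
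\end{proof}

\begin{proof}[Proof of Theorem \ref{mt} for odd $N$]
We must show that no eigenvalue has $t_L\equiv0$. For $L=2$ this holds since $t\not\equiv0$. Let $L\geq3$. The Casoratian of \eqref{rec} gives
$$t_j(u)t_j(u+2\eta)-t_{j+1}(u)t_{j-1}(u+2\eta)=\phi(u+\eta)\phi(u+(2j+1)\eta).$$
If $t_L\equiv0$, the case $j=L-1$ shows that $r(u)=t_{L-1}(u)/\phi(u-\eta)$ satisfies $r(u)r(u+2\eta)=-1$. Thus $r$ has period $4\eta\notin\Lambda$. Its poles lie in $\eta+\Lambda$, so there are none. Since $r(u+1)=r(u)$ and $r(u+\tau)=(-1)^{mN}r(u)=-r(u)$, Liouville's theorem gives $r=0$, a contradiction.
\end{proof}

\section{Positivity}\label{pos}

In the rest of the paper, $N$ is even and $\tau\in i\R$.

\subsection{Lines in the spectrum}

Let $\cK$ be the set of entire functions $f$ with $f^2\in\cH$. It is the union of four spaces of theta functions of order $N/2$. We call a path \emph{balanced} if $\sum_j\ep_j=0$. The next lemma joins each point of $\cS$ by a line to a chain whose spectral parameters form progressions of length two.

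\begin{lemma}\label{ll}
For all $\eta$ outside a closed discrete subset of $\C$, the following holds. For each $(\phi,t)\in\cS$, there is a non-zero solution $f\in\cK$ of \eqref{tq} such that, for all $s\in\C$,
\begin{equation}\label{line}\big(\phi(u)+sf(u+\eta)f(u-\eta),\ t(u)+2sf(u+2\eta)f(u-2\eta)\big)\in\cS.\end{equation}
\end{lemma}

\begin{proof}
For $\eta=0$ and $z=0$, the vectors $q_\gamma(u)$ of balanced paths are $\bigotimes_j\psi(u+\ep_ja)$, where $\psi(u\pm a)$ have arbitrary directions. Their span is $\mathrm{SL}_2$-invariant and contains the zero weight space, so it is $(\C^2)^{\ot N}$. The determinant of a basis chosen among them is entire in $(\eta,z)$. Hence, for $\eta$ outside a closed discrete set, such vectors span for generic $z$.

For such $z$ and any eigenvalue $t$, choose a left eigenvector $\ell$ that is also an eigenvector of $(\sigma^x)^{\ot N}$ and $(\sigma^z)^{\ot N}$. Then some $f(u)=\ell(q_\gamma(u))$ with $\gamma$ balanced is non-zero. It solves \eqref{tq} by Lemma \ref{tql}, and it lies in $\cK$ by \eqref{qp}, since $\sum_jc_j=0$.

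Let $Y$ be the variety of all $(f,\phi,t)\in(\cK\setminus0)\times\cH^2$ satisfying \eqref{tq}. Since $f$ can be rescaled, each irreducible component of $Y$ has closed image in $\cH^2$. The image of $Y$ therefore contains $\cS$. It is a cone that meets the subspace $\phi=0$ only at the origin, so its dimension is at most $N$. By Lemma \ref{sl}, each component of $\cS$ is then the image of a component of $Y$.

Keeping $f$ fixed and moving $(\phi,t)$ as in \eqref{line} preserves \eqref{tq}. This is an action of the connected group $\C$ on $Y$, so it preserves each component.
\end{proof}

\subsection{A positive operator}

For any real $\eta$, define
$$B(u)=\frac\kappa2\int_0^2\sum_\gamma M_\gamma(u)\,dx,$$
where the sum is over the balanced paths with $a_N=x+\tau/2$. This is continuous in $\eta$ and holomorphic in $z$.

\begin{lemma}\label{bl}
If $\eta$ satisfies \eqref{eta} with $L>N$, then $T_L=LB$.
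\end{lemma}

\begin{proof}
For real $x$, the $L$ vectors $\psi(a)^{\ot(L-1)}$, with $a\in x+\tau/2+4\eta\Z$ taken modulo $2$, form a basis of $\Sym^{L-1}$ by \eqref{add}. As $N$ is even, a path that starts at one of these heights ends at one of them. It ends at the same one modulo $2$ precisely when $2L$ divides $\sum_j\ep_j$, that is, when it is balanced. Compute the trace by \eqref{lop} and average over $x$.
\end{proof}

The values of $\eta$ in Lemma \ref{bl} are dense in $\R$. By \eqref{rec} and continuity, $B$ therefore satisfies \eqref{ex} for all real $\eta$ with $2\eta\notin\Z$. In particular, its characteristic polynomial is a holomorphic function of $\phi$ near $\phi_0$.

Write $u^\ast=-\bar u$ and $F^\ast(u)=\overline{F(u^\ast)}$, and call $F$ \emph{real} if $F^\ast=F$. This defines a real form of $\cH$, containing $\phi_0$. If $\phi$ is real and near $\phi_0$, then $\kappa>0$, and the $z_j$ are small and permuted by $\ast$. Order them so that conjugate pairs are adjacent, and let $G$ be the product of the matrices $\check R_{j,j+1}(z_j-z_{j+1})$ over these pairs. The arguments are real and small, so $G$ is real, symmetric and positive definite.

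\begin{lemma}\label{pl}
For real $\phi$ near $\phi_0$ and $u\in i\R$, the eigenvalues of $B(u)$ are real and non-negative.
\end{lemma}

\begin{proof}
For the paths in $B$, we have $c_j=\ep_j(r_j+\tau/2)$ with $r_j$ real. By \eqref{qp} and \eqref{cov},
$$\lx\,\cdot\,,\psi(u-z_j-c_j+1)\rx=-e^{-\pi i(r_j-\ep_j(u-z_j))}\,\psi(u-z_j^\ast+c_j)^\dagger,$$
whereas
$$\tha(c_j-\eta)=i\ep_j\,e^{-\pi i(r_j-\ep_j\eta+\tau/4)}\,\tha_4(r_j-\ep_j\eta).$$
Since $\gamma$ is balanced, $\prod_j(i\ep_j)=1$, and we obtain
$$M_\gamma(u)=w_\gamma(z)\,q_\gamma(u;z)\,q_\gamma(u;z^\ast)^\dagger,\qquad w_\gamma(z)=\frac{e^{\pi i(N\tau/4-\sum_j\ep_jz_j)}}{\prod_j\tha_4(r_j-\ep_j\eta)}.$$
Here $w_\gamma(0)>0$ and $\overline{w_\gamma(z)}=w_\gamma(z^\ast)$. Hence $B(u;z)^\dagger=B(u;z^\ast)$, and by \eqref{ex} the matrix $B(u)G$ is Hermitian.

Let $\sq_x(z)$ have as columns the $q_\gamma(u;z)$ with fixed $x$, and let $w_x$ be the diagonal matrix of the $w_\gamma(z)$. By \eqref{vf}, $G\sq_x(z^\ast)=\sq_x(z)W_x$, where $W_x\to1$ uniformly in $x$ as $z\to0$. Thus,
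$$B(u)G=\frac\kappa2\int_0^2\sq_x(z)\,w_xW_x^\dagger\,\sq_x(z)^\dagger\,dx.$$
For small $z$, the Hermitian part of $w_xW_x^\dagger$ is positive definite. So $B(u)G$ is positive semidefinite, and the result follows since $G$ is positive definite.
\end{proof}

\subsection{Proof of Theorem \ref{mt} for even $N$}

Let $t$ be an eigenvalue of the homogeneous chain. By Proposition \ref{rp}, it suffices to show that $t_L\not\equiv0$.

Choose $\eta_n=m_n/2L_n\to\eta$ to which both Lemma \ref{ll} and Lemma \ref{bl} apply. At $\eta_n$, choose an eigenvalue tending to $t$, and a function $f_n$ for it as in Lemma \ref{ll}. After rescaling and passing to a subsequence, $f_n$ tends to a non-zero solution $f\in\cK$ of \eqref{tq}. Fix a horizontal line free from zeros of $f$. Let $\alpha_n$ and $\alpha$ be the mean values of $\omega_{f_n}$ and $\omega_f$ along this line, so that $\alpha_n\to\alpha$.

The sum in \eqref{sum}, for $f_n$ and $j=L_n$, is an elliptic function with the extra period $1/L_n$. Since $t_{L_n}[f_n]$ is entire, its poles are among the $N/2<L_n$ zeros of $f_n$ modulo $\Lambda$. So it has no poles, and equals $L_n\alpha_n$. Along the line \eqref{line}, $\omega_{f_n}$ increases by $s$. Applying Lemma \ref{bl} and letting $n\to\infty$, we find that, for small $s$,
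\begin{equation}\label{lin}(\alpha+s)f(u)f(u+1)\end{equation}
is an eigenvalue of $B(u)$ at the point $\phi_0+sf(\cdot+\eta)f(\cdot-\eta)$.

Suppose that $\alpha=0$, and fix $u\in i\R$ with $f(u)\neq0$. Let $e_j(\phi)$ be the elementary symmetric functions of those eigenvalues of $B(u)$ that tend to $0$ as $\phi\to\phi_0$. They are holomorphic. For real $\phi$, Lemma \ref{pl} gives $0\leq e_j\leq e_1^j$. In particular, $e_1$ has a minimum at $\phi_0$, so it vanishes there to second order. Then $e_j$ vanishes to order at least $2j$ on the real form, and hence on $\cH$. It follows that these eigenvalues are $O(\|\phi-\phi_0\|^2)$ for complex $\phi$ as well. This contradicts \eqref{lin}.

Thus $\alpha\neq0$. By \eqref{sum}, the mean value of $t_L(u)/f(u)f(u+1)$ along our line is $L\alpha$, so $t_L\not\equiv0$. The last sentence of the theorem follows since $\det T_L(u)$ is holomorphic in $\tau$. \qed

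\section{The spectrum}\label{spe}

\subsection{Statement of the result}

A \emph{complete string} is a coset of $\frac1L\Z$ in $\C$. In this section, \emph{periodic} means having period $1/L$. Let $\cF$ be the set of entire functions with
$$f(u+1)=\pm f(u),\qquad f(u+2\tau)=e^{-2\pi iN(u+\tau)}f(u).$$
For $\gamma\in\cP$, the sum $\sum_jc_j=(a_0^2-a_N^2)/4\eta$ is an integer. By \eqref{qp}, the eigenvalues of $Q$ therefore lie in $\cF$. For $f\in\cF$, put
$$\Nm f(u)=e^{-\pi iNu}f(u)f(u-\tau),$$
which lies in $\cH$. We call $(\phi,f)$ a \emph{solution} if $0\neq f\in\cF$, the functions $t_j[f]$ are entire for $j\leq L$, and $t_L[f]$ is a non-zero multiple of $\Nm f$. The last condition is the scalar form of \eqref{fe}. Proportional functions $f$ are identified. By Proposition \ref{rp}, each eigenvalue of $Q$ gives a solution.

\begin{theorem}\label{st}
Let $N$ be even, $\tau\in i\R$ and $\phi=\tha^N$. Then $Q$ has $2^N$ distinct eigenvalues, and they are precisely the functions $f$ such that $(\phi,f)$ is a solution. Modulo $\Z+2\tau\Z$, the zeros of $f$ consist of an even number $k$ of complete strings, and of $(N-Lk)/2$ pairs $\{x,x+\tau\}$ among which there is no complete string. The corresponding eigenvalue of $T$ has multiplicity
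$$d_k=\begin{cases}1,&k=0,\\2^{k-1},&k>0.\end{cases}$$
\end{theorem}

For comparison with \cite{fm1}, note that there are $2^k$ ways to translate some of the strings by $\tau$. To stay in $\cF$, each translation must be accompanied by a factor $e^{-\pi iLu}$, which by \eqref{tq} reverses the sign of $t$. The $2^k$ functions are thus shared between $t$ and $-t$.

\subsection{The space of solutions}

Call an entire function \emph{reduced} if it vanishes on no complete string. Let $k\geq0$ be even, with $b=(N-Lk)/2\geq0$. Let $\cG_k$ be the set of reduced functions
\begin{equation}\label{g}g(u)=e^{\pi i\nu u}\prod_{i=1}^b\tha(u-x_i),\qquad\nu\in\Z,\end{equation}
taken modulo factors $Ce^{2\pi iLju}$, $j\in\Z$. For $k=0$, we keep only the classes that meet $\cK$. For $k>0$, $\cG_k$ is a finite covering of an open subset of the $b$-th symmetric power of $\C/\Lambda$, while $\cG_0$ is open in four copies of $\mathbb P^{b-1}$. Since we may take $x_i$ and $\nu$ bounded, any sequence in $\cG_k$ has a subsequence tending to a function \eqref{g}, not necessarily reduced.

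For $g\in\cG_k$, let $\cF_g\subseteq\cF$ and $\cH_g\subseteq\cH$ consist of the functions that are entire periodic multiples of $g$ and $g^2$, respectively. Both are spaces of dimension $\max(k,1)$. If $f=gP$, then
\begin{equation}\label{nm}\Nm f(u)=\text{const}\cdot g(u)^2e^{-\pi iLku}P(u)P(u-\tau),\end{equation}
so $\Nm$ maps $\cF_g$ to $\cH_g$.

\begin{lemma}\label{nl}
The map $\Nm:\mathbb P\cF_g\to\mathbb P\cH_g$ has degree $d_k$. It is ramified at $f$ if and only if $f(u)$ and $f(u-\tau)$ vanish on a common complete string.
\end{lemma}

\begin{proof}
The map is quadratic and has no base points, which gives the degree. It is ramified at $f=gP$ when $\dot P(u)P(u-\tau)+P(u)\dot P(u-\tau)=0$ for some $0\neq g\dot P\in\cF_g$. If $P(u)$ and $P(u-\tau)$ have no common zero, then $\dot P/P$ is constant, and hence zero. If they have a common zero $y$, take $\dot P=\chi P$, where $\chi$ is periodic, $\chi(u+\tau)=-\chi(u)$, and $\chi$ has simple poles at $y+\frac1L\Z+\tau\Z$ only.
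\end{proof}

\begin{lemma}\label{al}
For $g\in\cG_k$, let $\mathcal A_g$ be the space of $\phi\in\cH$ such that $t_j[g]$ is entire for $j\leq L$. Then $\dim\mathcal A_g=N-\dim\cG_k$, and $\phi\mapsto t_L[g]$ maps $\mathcal A_g$ onto $\cH_g$.
\end{lemma}

\begin{proof}
As $k$ is even, $\omega_g$ has the quasi-periodicity of $\phi_0/g^2$. It is thus a section of a line bundle of degree $Lk$ on $\C/\Lambda$, whose multipliers are invariant under $u\mapsto u+2\eta$. For $k=0$ the bundle is trivial. The map $\phi\mapsto\omega_g$ identifies $\cH$ with the sections whose poles are bounded by the zeros of $g(u)g(u+2\eta)$.

Let $\mathcal D$ be the $b$-dimensional space of polar parts bounded by the zeros of $g$. We claim that $\phi\in\mathcal A_g$ if and only if $\omega_g$ has polar part $\delta(u+2\eta)-\delta(u)$ for some $\delta\in\mathcal D$. Sufficiency follows by telescoping in \eqref{sum}. For necessity, given $x\in\C$, let $j$ be the least non-negative integer with $g(x-2j\eta)\neq0$; thus $j<L$. Define $\delta$ at $x$ as the polar part of $\sum_{l=1}^j\omega_g(u-2l\eta)$. Then $\delta\in\mathcal D$, since $t_j[g]$ is entire. The required equation at $x$ holds by definition if $g(x+2\eta)=0$, and otherwise because $t_{j+1}[g]$ is entire.

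Since $g$ is reduced, $\delta$ is unique. For $k>0$, the Riemann--Roch theorem now gives $\dim\mathcal A_g=b+Lk=N-b$. For $k=0$, the residues of $\delta(u+2\eta)-\delta(u)$ add up to zero, so $\dim\mathcal A_g=b+1=N-(b-1)$.

For $\phi\in\mathcal A_g$, the sum in $t_L[g]$ is periodic and has no poles, so $t_L[g]\in\cH_g$. Surjectivity follows by choosing $\omega_g\in g^{-2}\cH_g$.
\end{proof}

The spaces $\mathcal A_g$ are cut out by linear equations of constant rank, depending holomorphically on $g$. So they form a vector bundle. By the surjectivity in Lemma \ref{al},
$$Z_k=\{(g,\phi,f);\ g\in\cG_k,\ \phi\in\mathcal A_g,\ f\in\mathbb P\cF_g,\ t_L[g]\in\C^\times\Nm f\}$$
is a complex manifold of dimension $N$, fibred over $\cG_k$ with connected fibres.

\begin{lemma}\label{zl}
Forgetting $g$ gives a bijection from $\bigsqcup_kZ_k$ to the set of solutions.
\end{lemma}

\begin{proof}
Periodic factors cancel from \eqref{sum}, so points of $Z_k$ give solutions. Conversely, for a solution, $\Nm f/f^2$ is periodic. Hence so is $\operatorname{ord}_{x-\tau}f-\operatorname{ord}_xf$, as a function of $x$. It follows that $\operatorname{ord}_xf-\min_j\operatorname{ord}_{x+j/L}f$ has period $\tau$. Dividing $f$ by a periodic theta function $P$ that accounts for all its complete strings, say $k$ of them, thus leaves a reduced function \eqref{g}. Its class is unique. By \eqref{nm}, $k$ is even. If $k=0$, the zeros of $f$ have period $\tau$, and $f\in\cF$ implies $f\in\cK$.
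\end{proof}

\begin{lemma}\label{ul}
Let $g$ and $g'$ be functions \eqref{g}, possibly with different $b$, that solve \eqref{tq} for the same $(\phi,t)$. If $t\not\equiv0$, $t_L\not\equiv0$ and $g$ is reduced, then $g'/g$ is entire and periodic.
\end{lemma}

\begin{proof}
By \eqref{sum}, $t_L/g^2$ and $t_L/g'^2$ are periodic. So $g'/g$ is multiplied by $\pm1$ under $u\mapsto u+2\eta$. The minus sign would give $t=-t$ in \eqref{tq}. Since $g'/g$ changes at most by a sign under $u\mapsto u+1$, and $m$ is odd, it is periodic. A pole would then give a complete string of zeros of $g$.
\end{proof}

\subsection{Unions of progressions}

We now specialize the spectral parameters. Take $g\in\cG_k$ and $0\neq E\in g^{-2}\cH_g$; for $k=0$, take $g\in\cK$ and $E=1$. Assume that $E$ has simple zeros, and that neither $E(u)$ nor $g(u\pm2\eta)$ vanishes at a zero of $g$. This holds for generic $g$ and $E$. Put
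\begin{equation}\label{sp}\hat\phi(u)=g(u+\eta)g(u-\eta)E(u+\eta),\qquad\hat t(u)=2g(u+2\eta)g(u-2\eta)E(u).\end{equation}
Then $\omega_g=E$, so $\hat\phi\in\mathcal A_g$. Moreover, $g$ solves \eqref{tq}, and $\hat t_L=\pm Lg^2E$.

\begin{proposition}\label{gp}
At $\phi=\hat\phi$, the function $\hat t$ is an eigenvalue of $T$ of multiplicity $d_k$.
\end{proposition}

\begin{proof}
Choose representatives for the zeros of $\hat\phi$ so that the chain consists of blocks as in \eqref{prog}: $b$ blocks of length $2$, at $x_i\pm\eta$, and $k$ blocks of length $L$. The sum of the representatives need not vanish, so $\hat\phi$ and $T$ may acquire a common factor $e^{2\pi i\mu u}$. By \eqref{rec}, this only multiplies $T_j$ by $e^{2\pi i\mu(u+j\eta)}$. We filter each block by invariant subspaces and examine the tensor products of subquotients.

Consider a block of length $2$. By \eqref{prog}, $T(x_i)=0$ on any product containing its subspace $\Sym^2$, whereas $\hat t(x_i)\neq0$. So only the quotient matters. There, the block acts as $\tha(u-x_i+2\eta)\tha(u-x_i-2\eta)$, by \eqref{qd}.

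For the long blocks we use the following observation. Suppose that
$$\hat\phi(u)=\tha(u-x+\eta)\tha(u-x-\eta)\phi'(u),\qquad t(u)=\tha(u-x+2\eta)\tha(u-x-2\eta)t'(u),$$
where $E(x)=0$ and $t'$ is an eigenvalue of the chain $\phi'$ with $N-2$ sites. Then \eqref{rec} gives $t_j(u)=\tha(u-x)\tha(u-x+2j\eta)t_j'(u)$. So $t_L$ has a multiple zero at $x$, and $t\neq\hat t$.

Consider a block \eqref{prog} of length $L$, with argument $v$. The $L-1$ contractions of adjacent sites embed $(\C^2)^{\ot L}/\Sym^L$ into a direct sum of shorter blocks. By \eqref{qd} and the observation, this quotient does not contribute.

It remains to decompose $\Sym^L$. Linear forms on $\Sym^d$, evaluated at $\psi(a)^{\ot d}$, give precisely the even entire functions with $F(a+2)=F(a)$ and $F(a+2\tau)=e^{-2\pi id(a+\tau)}F(a)$, as both spaces have dimension $d+1$. Hence
$$\iota\big(\psi(a)^{\ot(L-2)}\big)=\Delta(a)=\frac{\psi(a+2\eta)^{\ot L}-\psi(a-2\eta)^{\ot L}}{\tha(a)}$$
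defines a linear map $\iota:\Sym^{L-2}\to\Sym^L$. Write $M_\ep(a)=M_\ep(a;v+\eta,v+\eta+m)$. By \eqref{qp} and \eqref{mm},
\begin{equation}\label{ms}M_+(a)+M_-(a)=\tha(v+\eta)\sigma^z,\end{equation}
independently of $a$. Therefore, \eqref{lop} gives
$$\cL_{L+1}(v)\,\Delta(a)\ot y=\sum_\ep\Delta(a+2\ep\eta)\ot\frac{\tha(a+2\ep\eta)}{\tha(a)}M_\ep(a+2\ep\eta)y.$$
The matrix on the right is $M_\ep(a;v+3\eta,v-\eta+m)$, so $\cL_{L+1}(v)\iota=\iota\cL_{L-1}(v+2\eta)$. By \eqref{prog}, the block thus acts on $\operatorname{im}\iota$ as its inner $L-2$ sites act on $\Sym^{L-2}$, multiplied by $-\tha(v+3\eta)\tha(v-\eta)$. The two outer sites contribute $-\tha(v+2\eta)\tha(v)$ to $\hat\phi$. So the observation applies again, with $u-x=v+\eta$, and $\operatorname{im}\iota$ does not contribute.

The annihilator of $\operatorname{im}\iota$ consists of the functions $F$ with period $4\eta$. It is spanned by $\vartheta_3(La|2L\tau)$ and $\vartheta_2(La|2L\tau)$, which are multiplied by $1$ and $-1$ under $a\mapsto a+2\eta$. By \eqref{prog} and \eqref{ms}, $\Sym^L/\operatorname{im}\iota$ is then a sum of two lines, on which the block acts as
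$$\pm\,\Pi(v-\eta)\,\sigma^z,\qquad\Pi(v)=\prod_{i=1}^L\tha(v+2i\eta),$$
with one line for each sign. Here $\sigma^z$ acts in the auxiliary space.

We are left with one product of subquotients, of dimension $2^k$. The function $E(u+\eta)$ is the product of the $k$ factors $\Pi$ and an exponential. Since $\Pi(v+2\eta)=-\Pi(v)$ and $k$ is even, the exponential has period $2\eta$, so it changes at most by a sign under a shift by $\eta$. As $\tr(\sigma^z)^k=2$, the eigenvalues on our product are $\pm\hat t$. For $k>0$ each sign occurs $2^{k-1}$ times, and for $k=0$ the sign is plus.
\end{proof}

Let $\cH^\circ$ be the set of $\phi$ with $\det T_L\not\equiv0$. It contains $\phi_0$, so its complement is a proper analytic subset. Over $\cH^\circ$, the matrix $Q$ of Proposition \ref{rp} is locally holomorphic in $z$. By \eqref{vf} it satisfies \eqref{ex}, and by \eqref{qp} it is conjugated when the $z_j$ are translated by elements of $\Lambda$ with sum zero. As in Lemma \ref{sl}, its eigenvalues thus depend only on $\phi$, and vary continuously. Being an eigenvalue, or a multiple eigenvalue, are analytic conditions on $(\phi,f)$.

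\begin{proposition}\label{cp}
Let $Z_k^\circ$ be the part of $Z_k$ over $\cH^\circ$. Every point of $Z_k^\circ$ gives an eigenvalue of $Q$. On a dense open subset, this eigenvalue is simple.
\end{proposition}

\begin{proof}
Fix a connected component $Z$ of $Z_k$. Choose $g$ in the corresponding component of $\cG_k$, and $E$, as in \eqref{sp}. By Proposition \ref{gp}, for $\phi\in\cH^\circ$ near $\hat\phi$ there are exactly $d_k$ eigenvalues of $Q$, counted with multiplicity, for which $t$ is near $\hat t$.

We claim that they lie in $Z$, over points of $\cG_k$ near $g$. Indeed, take a sequence of them with $\phi\to\hat\phi$. By Lemma \ref{zl}, they have reduced factors $g_n$, which along a subsequence tend to a function $g'$ as in \eqref{g}. By Lemma \ref{ul}, $g'/g$ is entire and periodic. Since $t_L[g_n]/g_n^2$ is entire, so is its limit $\pm LE\,(g/g')^2$. The zeros of $E$ being simple, $g'/g$ has no zeros. Hence $g'$ is in the class of $g$, which proves the claim.

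The set $Z\cap Z_k^\circ$ is therefore non-empty, and it is connected. The eigenvalues form an analytic subset of it, whose image in $\cH$ has interior points. As $\dim Z=N$, this subset is all of $Z\cap Z_k^\circ$.

Finally, take one of the eigenvalues above, with reduced factor $g_1$ near $g$. The zeros of $t_L/g_1^2$ are still simple. By \eqref{nm} and Lemma \ref{nl}, there are $d_k$ distinct points of $Z$ over $(g_1,\phi)$. They are all eigenvalues with the same $t$, so each is simple. By analyticity, the same holds on a dense open subset of $Z\cap Z_k^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{st}}

The description of the eigenvalues and their zeros follows from Lemma \ref{zl} and Proposition \ref{cp}. To find the multiplicities, we show that nothing collides at the homogeneous point.

\begin{lemma}\label{url}
The projection $p:Z_k\to\cH$ is unramified at each point over $\phi_0$.
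\end{lemma}

\begin{proof}
Normalize $Q$ at a generic $u_0\in i\R$. For $\gamma\in\cP$ the $c_j$ are real, so $\tilde q_\gamma(u;z)=q_\gamma(u^\ast;z^\ast)^\dagger$. By \eqref{qdef}, $Q(u;z)^\dagger=Q(u^\ast;z^\ast)$. If $\phi$ is real and near $\phi_0$, and $G$ is as in Lemma \ref{pl}, it follows that $Q(u)G$ is Hermitian for $u\in i\R$. Thus all eigenvalues $f$ of $Q$ are real functions.

Suppose that $dp$ is not surjective at a point over $\phi_0$, and pick a real $\phi_1\in\cH$ outside its image. By Proposition \ref{cp}, the fibres of $p$ near $\phi_0$ are finite. So $p^{-1}(\phi_0+\C\phi_1)$ is a curve near our point. One of its branches has an injective parametrization
$$s\mapsto(g_s,\ \phi_0+s^e\phi_1,\ f_s),\qquad f_s(u_0)=1,$$
where $e\geq2$ by the choice of $\phi_1$. The function $f_s$ is real whenever $s^e$ is real. Real $s$ give $f_s^\ast=f_{\bar s}$, by the reflection principle. For $s\in e^{\pi i/e}\R$ we then have $f_s=f_{\bar s}$ and $s^e=\bar s^e$. By Lemma \ref{zl}, this contradicts injectivity.
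\end{proof}

Let $(g,\phi_0,f)\in Z_k$. If $\Nm$ were ramified at $f$, there would be a non-zero tangent vector to $Z_k$ along which $g$ and $\phi$ are stationary, contrary to Lemma \ref{url}. By Lemma \ref{nl}, $f(u)$ and $f(u-\tau)$ therefore have no complete string in common.

Now let $(\phi_n,f_n)\to(\phi_0,f)$ be eigenvalues, with reduced factors $g_n$. Along a subsequence, $g_n$ tends to a function $g'$ as in \eqref{g}, and $f/g'$ is entire and periodic. A complete string of zeros of $g'$ would be common to $f(u)$ and $f(u-\tau)$. So $g'$ is reduced, and hence in the class of $g$. This shows that all eigenvalues near $(\phi_0,f)$ come from a neighbourhood of $(g,\phi_0,f)$ in $Z_k$. By Lemma \ref{url}, there is just one of them for each $\phi$ near $\phi_0$, and by Proposition \ref{cp} it is simple for generic $\phi$. Hence $f$ is simple.

Finally, let $t$ be the eigenvalue of $T$ belonging to $f$. Neither $t$ nor $t_L$ vanishes identically. By Lemma \ref{ul}, all eigenvalues of $Q$ belonging to $t$ have the same reduced factor $g$. By Proposition \ref{cp}, they form the whole fibre of $\Nm:\mathbb P\cF_g\to\mathbb P\cH_g$ over $t_L$. We have seen that $\Nm$ is unramified at each of them, so there are $d_k$. \qed

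\end{document}
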